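\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sa}{\mathrm{St}^{\mathrm{aff}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{center}
{\large THE INDECOMPOSABLE SUMMANDS OF LIE POWERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
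{\sc Abstract}
\end{center}

\noindent
{\small Let $V$ be a finite-dimensional module for a group over a field of
prime characteristic $p$, and let $L^n(V)$ be its $n$th Lie power. The
Decomposition Theorem of Bryant and Schocker expresses $L^n(V)$ through Lie
powers of $p$-power degree, and leaves these undecomposed. We prove that, for
$m\geq0$ and $k$ prime to $p$,
$$L^{p^mk}(V)=K_m(C_k(V))\oplus K_{m-1}(C_{pk}(V))\oplus\cdots\oplus
K_0(C_{p^mk}(V)),$$
where $C_r(V)$ is a direct summand of the $r$th tensor power and $K_j$ is a
single indecomposable summand of $L^{p^j}$. The functors $K_j$ cannot be made
smaller. The proof rests on a classification, for every $n$, of the
indecomposable summands of the Lie module of the symmetric group $S_n$. We also
show that this module is induced from Steinberg modules of an affine group,
complete the modular version of Klyachko's theorem, and prove two conjectures
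of Bryant, Lim and Tan.

}

\section{Introduction}

Throughout, $F$ is a field of prime characteristic $p$. If $G$ is a group and
$V$ is a finite-dimensional $FG$-module, then $G$ acts on the tensor algebra
$T(V)=\bigoplus T^n(V)$ and on the free Lie algebra $L(V)=\bigoplus L^n(V)$
inside it. We wish to decompose the Lie powers $L^n(V)$. Natural decompositions
correspond to decompositions of the multilinear part of $L^n$, which is the Lie
module $\Lie(n)$ of the symmetric group $S_n$.

For $p\nmid n$ the module $\Lie(n)$ is projective, and the summands of $L^n(V)$
were determined by Donkin and Erdmann \cite{DE}. Degree $p$ was treated by
Bryant and St\"ohr \cite{BSt}, and degree $pk$, with $p\nmid k$, by Erdmann and
Schocker \cite{ES}. Bryant and Schocker \cite{BS} then proved that
\begin{equation}\label{BS}
L^{p^mk}(V)=L^{p^m}(B_k)\oplus L^{p^{m-1}}(B_{pk})\oplus\cdots\oplus
L^1(B_{p^mk})\qquad(p\nmid k),
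\end{equation}
where $B_r$ is a direct summand of $T^r(V)$. For $k=1$ this gives no
information, because $B_1=V$ and $B_p=B_{p^2}=\cdots=0$.

Later work has met the same obstacle. Selick and Wu \cite{SW} found the
smallest natural coalgebra retract of $T(V)$ containing $V$, and showed that
its primitive elements lie in $p$-power degrees; see also \cite{LLW}. Bryant
and Erdmann \cite{BE} decomposed the part of $\Lie(n)$ outside the principal
block. Bryant, Danz, Erdmann and M\"uller \cite{BDEM} reduced the study of
vertices and sources to $p$-power degrees, and settled $\Lie(8)$ for $p=2$ and
$\Lie(9)$ for $p=3$ by computer. They asked whether the non-projective part of
$\Lie(p^m)$ is always indecomposable, and whether it has elementary abelian
vertices and endo-permutation sources. The asymptotic theorems of Bryant, Lim
and Tan \cite{BLT} exclude the degrees $p^m$. The modular Klyachko theorem of
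Bryant and Johnson \cite{BJ} excludes the degrees $p^m$ and $2p^m$.

The present paper treats all degrees. Our first result, the ``Summand Theorem''
of \S3, states that
$$\Lie(n)\cong\bigoplus_{n=p^jr}\ \bigoplus_{\lambda}\,m_\lambda\,Y(j,\lambda).$$
Here $\lambda$ runs over the $p$-regular partitions of $r$, and $m_\lambda$ is
the rank of the Dynkin element $[x_1,\dots,x_r]$ on the simple module
$D^\lambda$. The module $Y(j,\lambda)$ is indecomposable. Its vertex is
elementary abelian of order $p^j$, and its source is the affine Steinberg
module, of dimension $(p-1)(p^2-1)\cdots(p^j-1)$. This explains the source
dimensions $21$ and $16$ computed in \cite{BDEM}. The same method gives the
``Induction Theorem'', which constructs $\Lie(p^mk)$ by induction from
$\AGL(m,p)\times S_k$.

In \S4 we prove the main result, the ``Minimal Decomposition Theorem''. It has
the shape of \eqref{BS}, but $L^{p^j}$ is replaced by its indecomposable summand
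$K_j=Y(j,(1))$. In particular it decomposes the Lie powers of $p$-power degree:
$$L^{p^m}(V)=K_m(V)\oplus K_{m-1}(C_p(V))\oplus\cdots\oplus C_{p^m}(V).$$
Any formula of this kind must involve $K_m$, so the result is best possible.

In \S5 we find exactly when $m_\lambda=0$, for all $r\geq7$. This supplies the
cases missing from \cite{BJ}, which were studied for $\GL(2)$ in \cite{EJ}. It
follows that the non-projective part of $\Lie(p^m)$ is indecomposable only in
the cases already known. In \S6 we prove that all but an exponentially small
proportion of $\Lie(n)$ is projective, and likewise that almost all of $L^n(V)$
is a summand of $T^n(V)$. These statements, without the rate, were conjectured
in \cite{BLT}. We do not obtain the dimensions of the $Y(j,\lambda)$, or a
formula for $m_\lambda$ in terms of Brauer characters when $p\mid r$.

The method combines the fixed points of $p$-groups on the partition lattice,
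found by Arone, Dwyer and Lesh \cite{ADL} and Arone and Brantner \cite{AB},
with Rickard's endosplit resolutions \cite{Ri}. The passage to Lie subalgebras
uses elimination, as in \cite{BS}, and James--Hopf maps, as in \cite{SW}.

\section{Preliminaries}

We collect what is needed on multilinear polynomials, Brauer quotients and
lattices. Modules for finite groups are finite-dimensional, and are left
modules unless we say otherwise. For a $p$-regular partition $\lambda$, let
$P^\lambda$ be the projective cover of $D^\lambda$. The $D^\lambda$ are
self-dual and absolutely simple, and we also regard them as right modules.

Identify $\sigma\in S_n$ with the word $x_{\sigma(1)}\cdots x_{\sigma(n)}$, so
that $FS_n$ is the space of multilinear polynomials of degree $n$. The group
$S_n$ acts on the right of $T^n(V)$ by
$(v_1\cdots v_n)\sigma=v_{\sigma(1)}\cdots v_{\sigma(n)}$. Let $\gamma_i$ be
the $i$-cycle that moves the $i$th factor to the front. Then
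$$\omega_n=[x_1,\dots,x_n]=(1-\gamma_2)\cdots(1-\gamma_n),\qquad
\Lie(n)=FS_n\omega_n .$$
For a left ideal $M$ of $FS_n$, put $M(V)=T^n(V)M$. This is the span of the
values of $M$ on $V$. In particular $\Lie(n)(V)=L^n(V)$.

Let $\Gamma$ be a finite group, $A$ a right $F\Gamma$-module and $M$ a left
$F\Gamma$-module. Let $A*M$, or $A*_\Gamma M$, be the image of
$\sum_{g\in\Gamma}g$ on $A\otimes M$, where $g(a\otimes m)=ag^{-1}\otimes gm$.
This construction is additive and preserves injections.

\begin{lemma}\label{norm}
{\rm(i)} If $M$ is a left ideal of $F\Gamma$ then $A*M\cong AM$, naturally
in $A$.

{\rm(ii)} If $H\leq\Gamma$ then $A*_\Gamma\Ind_H^\Gamma M\cong A*_HM$,
naturally in $A$.

{\rm(iii)} The multiplicity of $P^\lambda$ as a summand of an $FS_n$-module $M$
is $\dim(D^\lambda*M)$.
\end{lemma}

\begin{proof}
The isomorphism $A\to A*F\Gamma$ given by $a\mapsto\sum_gg(a\otimes1)$ takes
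$AM$ onto $A*M$. This gives (i). For (ii), the relative trace identifies
$(A\otimes M)^H$ with $(A\otimes\Ind_H^\Gamma M)^\Gamma$ and matches the two
images. For (iii), $D^\lambda*M$ is the space of maps $D^\lambda\to M$ that
factor through the injective hull $P^\lambda$. A map $P^\lambda\to M$ that is
non-zero on the socle is a split injection.
\end{proof}

We may therefore define $M(V)=T^n(V)*M$ for any $FS_n$-module $M$. A direct sum
of left ideals gives a direct sum of $FG$-submodules of $T^n(V)$. A projective
left ideal $M$ is injective, so $M(V)$ is then a direct summand of $T^n(V)$.

For left ideals $M$ of $FS_q$ and $C$ of $FS_r$, let $M\circ C$ be the left
ideal of $FS_{qr}$ obtained by substituting $C$ in $M$. Thus
$(M\circ C)(V)=M(C(V))$, and the isomorphism type of $M\circ C$ depends only on
those of $M$ and $C$. If $C=FS_re$ with $e$ idempotent, then
\begin{equation}\label{comp}
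M\circ C\cong FS_{qr}\,e^{\otimes q}\otimes_{FS_q}M .
\end{equation}
Here $e^{\otimes q}$ lies in the group algebra of $(S_r)^q$, and $S_q$ permutes
the $q$ blocks of size $r$. We use \eqref{comp} as the definition when $M$ is
an arbitrary module.

\medskip
We next consider Brauer quotients, for which we refer to \cite{Br,Th}. If $P$
is a $p$-subgroup of $\Gamma$, then $M(P)=M^P/\sum_{Q<P}\Tr_Q^PM^Q$ is a module
for $\bar N_\Gamma(P)=N_\Gamma(P)/P$. A $p$-permutation module is a direct
summand of a permutation module. On such modules the Brauer quotient commutes
with $\otimes$ and $\Hom_F$, and $(F\Omega)(P)=F[\Omega^P]$ for a $\Gamma$-set
$\Omega$. Also
\begin{equation}\label{indbr}
(\Ind_H^\Gamma M)(P)=\bigoplus_{gH\in(\Gamma/H)^P}g\otimes M(g^{-1}Pg).
\end{equation}
The following lemma is due to Bouc \cite{Bo}.

\begin{lemma}\label{bouc}
Let $Z$ be a bounded complex of $p$-permutation modules with $H^i(Z(P))=0$ for
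all $p$-subgroups $P$ and all $i\neq0$. Then $Z$ is the direct sum of $H^0(Z)$
and a contractible complex.
\end{lemma}

\begin{proof}
Let $f$ be a map of $p$-permutation modules such that every $f(P)$ is
injective. We show by induction on $|P|$ that $f$ has a $P$-linear left inverse
$s_P$. Lifting a left inverse of $f(P)$ gives a $P$-linear map $g$ with
$1-gf=\sum_{Q<P}\Tr_Q^P(a_Q)$ for certain $Q$-linear maps $a_Q$. Take
$s_P=g+\sum_Q\Tr_Q^P(a_Qs_Q)$. Thus $f$ splits over a Sylow subgroup, and so
over $\Gamma$. This fact and its dual allow us to split contractible summands
off both ends of $Z$ until only degree $0$ remains.
\end{proof}

Call a bounded complex $X$ of $p$-permutation modules {\it pure} if
$H^i(X(P))=0$ unless $|P|=p^i$. Write $X\langle P\rangle$ for the one remaining
cohomology module of $X(P)$, and say that $X$ {\it resolves} $H^0(X)$. Pure
complexes are endosplit resolutions in the sense of \cite{Ri}; compare Miller's
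criterion \cite[Proposition 3.3]{Mi}.

Purity is preserved by direct sums, summands and restriction. By \eqref{indbr}
it is preserved by induction. Suppose further that $Z$ is pure for $H$, that
$P\leq H$, and that every $\Gamma$-conjugate $Q\leq H$ of $P$ with
$Z\langle Q\rangle\neq0$ is $H$-conjugate to $P$. Then \eqref{indbr} gives
\begin{equation}\label{indpure}
(\Ind_H^\Gamma Z)\langle P\rangle\cong
\Ind_{\bar N_H(P)}^{\bar N_\Gamma(P)}Z\langle P\rangle .
\end{equation}
The next result is a form of the Puig correspondence \cite[\S19]{Th}.

\begin{proposition}\label{puig}
Let the pure complex $X$ resolve $M$. Then $\End_F(M)$ is a $p$-permutation
module. For each $p$-subgroup $P$ there is a multiplicity-preserving bijection
between the isomorphism types of indecomposable summands of $M$ with vertex $P$
and those of indecomposable projective summands of the
$F\bar N_\Gamma(P)$-module $X\langle P\rangle$. The bijections for different
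pure complexes are compatible: two summands with vertex $P$ are isomorphic if
and only if the corresponding projective modules are isomorphic.
\end{proposition}

\begin{proof}
Lemma \ref{bouc} applies to $Z=\Hom_F(X,X)$, since $Z(P)=\Hom_F(X(P),X(P))$.
Hence $A=\End_F(M)=H^0(Z)$ is a $p$-permutation module, and
$A(P)\cong H^0(Z(P))=\End_F(X\langle P\rangle)$. This is an isomorphism of
algebras, because both sides are the same quotient of the algebra of $P$-fixed
$0$-cocycles of $Z$.

Put $\bar N=\bar N_\Gamma(P)$ and $R=\End_{F\bar N}(X\langle P\rangle)$. The
Brauer homomorphism $\beta:A^\Gamma\to R$ maps the ideal
$I=\Tr_P^\Gamma(A^P)$ onto $J=\Tr_1^{\bar N}(A(P))$, the ideal of maps that
factor through a projective module. A primitive idempotent $e$ of $A^\Gamma$
gives a summand with vertex $P$ if and only if $e\in I$ and $\beta(e)\neq0$.
(See \cite[\S\S11, 18]{Th} for these two facts.)

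If $e\notin I$ then $eIe$ is nilpotent. Hence so is $\beta(e)J\beta(e)$, and
the image of $\beta(e)$ has no non-zero projective summand. If $e,e'\in I$ then
$\beta$ maps $eA^\Gamma e'$ onto $\beta(e)R\beta(e')$. So, when $\beta(e)$ and
$\beta(e')$ are non-zero, their images are indecomposable projective modules.
As $eA^\Gamma e$ is local, these images are isomorphic exactly when
$eM\cong e'M$. Decomposing $1\in A^\Gamma$ into primitive idempotents gives the
bijection. To compare $X$ with $X'$, apply the result to $X\oplus X'$.
\end{proof}

\medskip
For a finite lattice $\Lambda$, let $C_d(\Lambda)$ have as $F$-basis the chains
$\hat0=z_0<\cdots<z_d=\hat1$. The boundary map is the alternating sum of the
omissions of $z_1,\dots,z_{d-1}$. Write $H(\Lambda)$ for the homology. If a
group acts on $\Lambda$, then $C(\Lambda)$ is a complex of permutation modules
and $C(\Lambda)(P)=C(\Lambda^P)$.

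\begin{lemma}\label{BW}
Suppose that the complements of $x\in\Lambda$ form an antichain $\mathcal Y$,
possibly empty. Then
$H(\Lambda)\cong\bigoplus_{y\in\mathcal Y}H[\hat0,y]\otimes H[y,\hat1]$, as
graded modules for the stabiliser of $x$.
\end{lemma}

\begin{proof}
This is trivial if $x$ is $\hat0$ or $\hat1$. Otherwise, Bj\"orner and Walker
\cite{BW} prove that the poset obtained by removing $\hat0$, $\hat1$ and the
complements of $x$ is contractible. So the chains avoiding $\mathcal Y$ span an
acyclic subcomplex. The quotient by it is
$\bigoplus_yC[\hat0,y]\otimes C[y,\hat1]$.
\end{proof}

We use four lattices. The lattice $2^n$ of subsets of $\{1,\dots,n\}$ has
homology $\sgn$ in degree $n$. The lattice $\Pi_n$ of set partitions has
homology only in degree $n-1$, and
\begin{equation}\label{joyal}
H(\Pi_n)^*\otimes\sgn\cong\Lie(n);
\end{equation}
see \cite{Fr} for a proof over any commutative ring.

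Let $E$ be an $\mathbb F_p$-space of dimension $j$. Its lattice of subspaces
has homology only in degree $j$. This is the Steinberg module $\St(E)$ of
$\GL(E)$. It is projective, self-dual and absolutely simple, of dimension
$p^{j(j-1)/2}$ \cite{Hu}. If $E=U\oplus U'$, Lemma \ref{BW} shows that, as a
module for the stabiliser $\GL(E)_U$ of $U$,
\begin{equation}\label{stres}
\St(E)\cong\Ind_{\GL(U)\times\GL(U')}^{\GL(E)_U}\bigl(\St(U)\boxtimes\St(U')\bigr).
\end{equation}

Finally, let $\mathcal A(E)$ be the lattice of affine subspaces of $E$,
including $\varnothing$. The group $\AGL(E)=E\rtimes\GL(E)$ acts on it. For
$j\geq1$, the complements of $\{0\}$ are the $p^j-1$ hyperplanes that miss $0$.
By Lemma \ref{BW} and induction, $\mathcal A(E)$ has homology only in degree
$j+1$. We call this the affine Steinberg module $\Sa(E)$; compare \cite{Lu}.
The same lemma shows that its restriction to $\GL(E)$ is induced from the
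affine Steinberg module of such a hyperplane. Every $p'$-element of $\AGL(E)$
is conjugate into $\GL(E)$. Hence, by induction, the Brauer character of
$\Sa(E)$ vanishes away from the identity, and
$\dim\Sa(E)=\prod_{i=1}^j(p^i-1)$.

\section{Summands of Lie modules}

Let $n=p^jr$ and $E_j=\mathbb F_p^{\,j}$. Identify $\{1,\dots,n\}$ with
$E_j\times\{1,\dots,r\}$, so that $E_j$ acts freely by translations. Every
elementary abelian subgroup of $S_n$ of order $p^j$ that acts freely is
conjugate to $E_j$. We have
$$N_j:=\bar N_{S_n}(E_j)=\bigl((E_j)^r/E_j\bigr)\rtimes\bigl(\GL(E_j)\times S_r\bigr).$$
For an $FS_r$-module $M$, define
$$R_j(M)=\Ind_{\GL(E_j)\times S_r}^{N_j}\bigl(\St(E_j)\boxtimes M\bigr).$$
The coinvariants of $R_j(M)$ under the normal $p$-subgroup $(E_j)^r/E_j$ are
$\St(E_j)\boxtimes M$, and a non-zero module has non-zero coinvariants. Hence
$R_j(M)$ determines $M$, is indecomposable if $M$ is, and is projective if and
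only if $M$ is. So the indecomposable projective summands of $R_j(M)$ are the
$R_j(P^\lambda)$, with the multiplicities of the $P^\lambda$ in $M$.

Suppose given an $FS_{n/p^j}$-module $M_j$ for each $j$ with $p^j\mid n$. We
say that an $FS_n$-module has {\it type} $(M_j)$ if it is resolved by a pure
complex $X$ such that $X\langle E_j\rangle\cong R_j(M_j)$ for all $j$, and
$X\langle P\rangle=0$ when $P$ is conjugate to no $E_j$. Types add under direct
sums.

\begin{proposition}\label{type}
The module $\Lie(n)$ has type $(\Lie(n/p^j))$. More generally, let $C$ be a
projective left ideal of $FS_r$. Then $\Lie(q)\circ C$ has type $(M_j)$, where
$M_j=\Lie(q/p^j)\circ C$ if $p^j\mid q$, and $M_j=0$ otherwise.
\end{proposition}

\begin{proof}
We first calculate $H(\Pi_n^P)$ for a $p$-subgroup $P$ of $S_n$. The answer is
known \cite{ADL,AB}, but we need the action of the normaliser. Let $x$ be the
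partition into $P$-orbits. An element $y$ of $\Pi_n^P$ is a complement of $x$
if and only if $P$ permutes the blocks of $y$ transitively and each block is a
transversal to the orbits. The complements therefore form an antichain. Let
$\Delta$ be a block of a complement $y$, with stabiliser $S$. Then $S$ fixes
$\Delta$ pointwise. In $\Pi_n^P$, the interval $[\hat0,y]$ is the partition
lattice of $\Delta$, and $[y,\hat1]$ is the lattice of subgroups between $S$
and $P$.

If $S$ does not contain the Frattini subgroup $\Phi(P)$, then $S\Phi(P)$ has no
complement in this lattice, and $H[y,\hat1]=0$. If $S\geq\Phi(P)$, then $S$ is
normal, so it fixes every point and $S=1$. In that case $P$ is elementary
abelian and acts freely. By Lemma \ref{BW}, $H(\Pi_n^P)=0$ unless $P$ is
conjugate to some $E_j$. For $P=E_j$, the group $N_j$ permutes the complements
transitively, with stabiliser $\GL(E_j)\times S_{n/p^j}$. Thus
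$$H(\Pi_n^{E_j})\cong R_j\bigl(H(\Pi_{n/p^j})\bigr),\quad
\text{in degree }n/p^j-1+j .$$

Let $X_n=\Hom_F(C(\Pi_n),C(2^n))$, regraded so that homological degree $1-i$
becomes cohomological degree $i$. The lattice $(2^n)^{E_j}$ is the lattice of
sets of orbits. Its homology is the sign module of $S_{n/p^j}$, in degree
$n/p^j$. So $X_n(E_j)$ has cohomology only in degree $j$, and by \eqref{joyal}
this is $R_j(\Lie(n/p^j))$. The first assertion follows.

Now let $n=qr$. Since $\mathbb F_p$ is a splitting field for $S_r$, we may take
$C=FS_re$ with $e$ an idempotent of $\mathbb F_pS_r$. By \eqref{comp},
$\Lie(q)\circ C$ is resolved by the summand
$FS_ne^{\otimes q}\otimes_{FS_q}X_q$ of the pure complex
$Z=\Ind_{S_q}^{S_n}X_q$. By \eqref{indbr}, $Z\langle P\rangle=0$ unless $P$ is
conjugate to some $E_j\leq S_q$. For such $j$ put $q'=q/p^j$. By
\eqref{indpure},
$$Z\langle E_j\rangle\cong FN_j\otimes_{F[\GL(E_j)\times S_{q'}]}
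\bigl(\St(E_j)\boxtimes\Lie(q')\bigr).$$
Right multiplication by $e^{\otimes q}$ induces here right multiplication by
its part supported on the centraliser of $E_j$, because the other terms give
traces from proper subgroups. The elements of $(S_r)^q$ that centralise $E_j$
form the subgroup $(S_r)^{q'}$ of $S_{q'r}$. The coefficients of $e$ satisfy
$a^{p^j}=a$, so this part is $e^{\otimes q'}$. By \eqref{comp}, its image is
$R_j(\Lie(q')\circ C)$.
\end{proof}

Let $\lambda$ be a $p$-regular partition of $r$. The $j$th term in the type of
$\Lie(p^j)\circ P^\lambda$ is $P^\lambda$. By Proposition \ref{puig}, this
module has exactly one indecomposable summand with vertex $E_j$. We denote it
by $Y(j,\lambda)$. Thus $Y(0,\lambda)=P^\lambda$. By the same proposition,
these modules are pairwise non-isomorphic, and any $M$ of type $(M_j)$ satisfies
\begin{equation}\label{KS}
M\cong\bigoplus_{j,\lambda}\,(M_j:P^\lambda)\,Y(j,\lambda),
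\end{equation}
where $(M_j:P^\lambda)$ is the multiplicity of $P^\lambda$ as a summand of $M_j$.

\begin{theorem}[Summand Theorem]\label{summand}
For a $p$-regular partition $\lambda$ of $r$, put
$m_\lambda=\dim(D^\lambda\omega_r)$. Then, for every $n$, every group $G$ and
every finite-dimensional $FG$-module $V$,
$$\Lie(n)\cong\bigoplus_{n=p^jr}\bigoplus_\lambda m_\lambda Y(j,\lambda),
\qquad
L^n(V)\cong\bigoplus_{n=p^jr}\bigoplus_\lambda m_\lambda Y(j,\lambda)(V).$$
The module $Y(j,\lambda)$ has vertex $E_j$, and its source is the
endo-permutation module $\Sa(E_j)$. If $F$ is infinite, $G=\GL(V)$ and
$\dim V\geq n$, then the $Y(j,\lambda)(V)$ are indecomposable and pairwise
non-isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{norm}, $(\Lie(r):P^\lambda)=m_\lambda$. So the decompositions
follow from Proposition \ref{type} and \eqref{KS}. In the situation of the last
sentence, $Y(j,\lambda)(V)$ is a quotient of a sum of copies of $T^n(V)$. It is
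therefore generated by its $(1^n)$-weight space, which is $Y(j,\lambda)$. This
proves that sentence.

It remains to find the source. Put $E=E_j$ and grade $C(\mathcal A(E))$
cohomologically, with the top term in degree $0$. For $U\leq E$ we have
$\mathcal A(E)^U=\mathcal A(E/U)$. So this complex is pure for the group $E$,
and its cohomology at $U$ is $\Sa(E/U)$.

If $E\neq0$, then $\sum_{e\in E}e$ annihilates $\Sa(E)$. Indeed, the
translations parallel to the line $z_2$ of a maximal chain fix
$z_2,z_3,\dots$ and permute the choices of the point $z_1$ regularly, and the
coefficients of a cycle sum to zero over these choices. Hence $\Sa(E/U)$ has no
free $F[E/U]$-summand when $U<E$, while $\Sa(0)=F$. By Proposition \ref{puig},
$\Sa(E)$ is an indecomposable endo-permutation $FE$-module with vertex $E$.

Since $\bar N_E(E)=1$, the same proposition shows that it is the only
indecomposable $FE$-module with vertex $E$ that can be a summand of a module
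resolved by a pure complex. A source of $Y(j,\lambda)$ is such a summand of the
restriction of $\Lie(p^j)\circ P^\lambda$ to $E$.
\end{proof}

For $n=pk$ with $p\nmid k$, the parametrisation recovers a theorem of
\cite{ES}, and the fact that $\End_F(\Lie(n))$ is a $p$-permutation module was
proved in \cite{LT}.

In characteristic $0$, Klyachko \cite{Kl} showed that $\Lie(n)$ is induced from
a faithful linear character of a regular cyclic subgroup. The following is a
modular substitute.

\begin{theorem}[Induction Theorem]\label{induction}
Let $n=p^mk$ with $p\nmid k$, and put $E=E_m$. Let $H=\AGL(E)\times S_k$ act on
$E\times\{1,\dots,k\}$, and put
$J=(\Sa(E)\otimes\St(E))\boxtimes\Lie(k)$, where $E$ acts trivially on
$\St(E)$. Then
$$\Lie(n)\cong\Ind_H^{S_n}J\qquad\text{and}\qquad L^n(V)\cong T^n(V)*_HJ .$$
\end{theorem}

\begin{proof}
Write $I(n)=\Ind_H^{S_n}J$. By Lemma \ref{norm} it is enough to prove that
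$I(n)\cong\Lie(n)$. We use induction on $m$, the case $m=0$ being trivial.

Let $Z=C(\mathcal A(E))\otimes(\St(E)\boxtimes\Lie(k))$, with the top term in
degree $0$. The second factor is projective for $H/E$, so $Z(Q)=0$ unless
$Q\leq E$. If $U\leq E$ has dimension $j$, then $Z(U)$ has cohomology only in
degree $j$, namely $(\Sa(E/U)\otimes\St(E))\boxtimes\Lie(k)$. So $Z$ is pure
and resolves $J$.

Write $E=U\oplus U'$. By \eqref{stres}, the $F\bar N_H(U)$-module
$Z\langle U\rangle$ is induced from the module
$$\St(U)\boxtimes\bigl(\Sa(U')\otimes\St(U')\bigr)\boxtimes\Lie(k)$$
for $\GL(U)\times\AGL(U')\times S_k$. When the $n$ points are written as
$U\times(U'\times\{1,\dots,k\})$, this group lies in $\GL(U)\times S_{n/p^j}$.
All subspaces of dimension $j$ are conjugate in $H$, so \eqref{indpure} shows
that $I(n)$ has type $(I(n/p^j))$. By the inductive hypothesis and \eqref{KS},
$I(n)$ and $\Lie(n)$ have the same non-projective summands, with the same
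multiplicities.

Projective modules are determined by their Brauer characters, so it remains to
compare characters. The character of $\Sa(E)\otimes\St(E)$ vanishes away from
the identity and has degree $|\GL(E)|$. It is thus $p^{-m}$ times the regular
character of $\AGL(E)$. Hence the character of $I(n)$ is $p^{-m}$ times that of
$\Ind_{S_k}^{S_n}\Lie(k)$. By Klyachko's result, the latter character is
induced from a faithful linear character of a cyclic group of order $k$ acting
freely. The same result in degree $n$ shows that, on $p'$-elements, it is $p^m$
times the character of $\Lie(n)$.
\end{proof}

\section{The Minimal Decomposition Theorem}

By a {\it system} we mean a sequence $\B$ of submodules $\B_r$ of $\Lie(r)$,
for $r\geq1$. We put $\B(V)=\bigoplus\B_r(V)$. We call $\B$ a {\it subalgebra}
if $\B(V)$ is a Lie subalgebra of $L(V)$ for all $V$. Its derived algebra
$[\B,\B]$ is then also a system. A subalgebra is {\it good} if every
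$\B_r/[\B,\B]_r$ is projective. In that case we choose complements $Q_r$ to
$[\B,\B]_r$ in $\B_r$, and call $Q$ a {\it generating system}.

Let $Q$ be such a system. We claim that multiplication
\begin{equation}\label{free}
T(V)\otimes Q(V)\longrightarrow T(V)\quad\text{is injective}.
\end{equation}
By Lemma \ref{norm} it suffices to check this on multilinear parts, with $V$
spanned by $x_1,\dots,x_n$. Choose a multigraded complement $W$ to the derived
algebra of $\B(V)$ which agrees with $Q(V)$ in the multilinear multidegrees.
Then $\B(V)$ is free on $W$, by the Shirshov--Witt theorem in the form
\cite[Lemma 2.1]{BS}. By the Poincar\'e--Birkhoff--Witt theorem, $T(V)$ is a
free right module over the enveloping algebra $T(W)$. So
$T(V)\otimes W\to T(V)$ is injective, and the claim follows. In particular,
$Q(V)$ generates a free associative algebra $T(Q(V))$, and $\B(V)=L(Q(V))$.

We shall also use Lazard elimination \cite[Lemma 2.2]{BS}:
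\begin{equation}\label{lazard}
L(C\oplus U)=L(C)\oplus L(U\wr C),
\end{equation}
where $U\wr C=U\oplus[U,C]\oplus[U,C,C]\oplus\cdots\cong U\otimes T(C)$. The
second summand in \eqref{lazard} is the ideal generated by $U$.

The first assertion below belongs to the theory of coalgebra retracts developed
in \cite{SW,LLW}. We give a direct proof.

\begin{proposition}\label{good}
Let $\B$ be a good subalgebra. Then $\B_n$ is a direct summand of $\Lie(n)$,
and it has type $(\B_{n/p^j})$.
\end{proposition}

\begin{proof}
Let $Q$ be a generating system, and let $T^+(V)$ be the part of $T(V)$ of
positive degree. By \eqref{free}, $Q_r$ meets the multilinear part of
$T^+(V)Q(V)$ trivially. Since $Q_r$ is injective, there is a homomorphism
$FS_r\to Q_r$ which is the identity on $Q_r$ and vanishes on that part. It is
right multiplication by an element of $Q_r$. These elements define a natural
map $f:T^+(V)\to Q(V)$ which is the identity on $Q(V)$ and zero on
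$T^+(V)Q(V)$.

Define $h:T(V)\to T(Q(V))$ by $h(1)=1$ and
$$h(v_1\cdots v_n)=\sum f(v_{I_1})f(v_{I_2})\cdots f(v_{I_l}).$$
The sum is over all set partitions $\{I_1,\dots,I_l\}$ of $\{1,\dots,n\}$,
numbered so that $\min I_1<\cdots<\min I_l$, and $v_I$ is the subword indexed
by $I$. Give $T(V)$ the coproduct $v_1\cdots v_n\mapsto\sum_Iv_I\otimes v_{I^c}$,
for which Lie elements are primitive. As every $f(v_I)$ is primitive, $h$ is a
coalgebra homomorphism.

For $w=v_1\cdots v_s$ and $z\in T(V)$, the definition gives
$$h(wz)=\sum f(v_{I_1}z_{(1)})\cdots f(v_{I_l}z_{(l)})\,h(z_{(l+1)}),$$
summed over the partitions of $\{1,\dots,s\}$ and the terms
$z_{(1)}\otimes\cdots\otimes z_{(l+1)}$ of the iterated coproduct of $z$. If
$z\in Q(V)$, then $z$ is primitive and $f(v_Iz)=0$ for non-empty $I$. So
$h(wz)=h(w)h(z)$. Moreover, $h(z)-z$ is a sum of products of at least two
elements of $Q(V)$. Thus $h$ restricts to a degree-preserving algebra
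automorphism of $T(Q(V))$.

Take $V$ spanned by $x_1,\dots,x_n$. Then $h$ maps $\Lie(n)$ equivariantly to
multilinear primitive elements of $T(Q(V))$, the enveloping algebra of $\B(V)$.
These elements lie in $\B_n$. To see this, take a Poincar\'e--Birkhoff--Witt
basis built from a multihomogeneous basis of $\B(V)$. A multilinear basis
monomial $b_1\cdots b_l$ has distinct factors. If $l>1$, then
$b_1\otimes b_2\cdots b_l$ occurs with coefficient $1$ in its coproduct and
does not occur in that of any other monomial. So $h$ gives a homomorphism
$\Lie(n)\to\B_n$ that is bijective on $\B_n$, and $\B_n$ is a direct summand.

For the second assertion, use \eqref{lazard} repeatedly to eliminate the
generators of least degree. This gives $\B(V)=\bigoplus_rL(Q'_r(V))$, where
$Q'_r\subseteq\Lie(r)$ and $Q'_r(V)$ is naturally a direct sum of tensor
products of the $Q_i(V)$. So $Q'_r$ is projective, and
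$\B_n=\bigoplus_{r\mid n}\Lie(n/r)\circ Q'_r$ for all $n$. Now apply
Proposition \ref{type}.
\end{proof}

The subalgebra in the next result is modelled on the algebra $B^{\max}$ of
\cite{SW}. The new point is that its complement in each $p$-power degree is one
indecomposable module, which we can identify.

\begin{proposition}\label{max}
There are submodules $K_j\cong Y(j,(1))$ of $\Lie(p^j)$, for $j\geq0$, and a
good subalgebra $\M$ with $\M_1=0$, such that
$$L(V)=K_0(V)\oplus K_1(V)\oplus K_2(V)\oplus\cdots\oplus\M(V).$$
\end{proposition}

\begin{proof}
We construct a generating system $Q$ for $\M$ degree by degree, starting with
$Q_1=0$ and $K_0=\Lie(1)$. Let $n\geq2$. Suppose that $Q_1,\dots,Q_{n-1}$ form
a generating system of a good subalgebra $\B$. Suppose also that, for $r<n$, we
have $\Lie(r)=K_i\oplus\B_r$ if $r=p^i$, and $\Lie(r)=\B_r$ otherwise.

By Proposition \ref{good}, $\Lie(n)=\B_n\oplus M$ for some $M$, and $\B_n$ has
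type $(\B_{n/p^j})$. Let $j\geq1$ and $r=n/p^j$. If $r>1$, then $\Lie(r)$ and
$\B_r$ have the same projective summands, because $K_i$ is indecomposable and
not projective for $i\geq1$. If $r=1$, then $\Lie(r)=F$ and $\B_r=0$. Apply
\eqref{KS} to $\Lie(n)$ and to $\B_n$. By the Krull--Schmidt theorem, $M$ is
projective if $n$ is not a power of $p$, and we take $Q_n=M$. If $n=p^j$, then
$M=K_j\oplus Q_n$ with $K_j\cong Y(j,(1))$ and $Q_n$ projective.

Adjoining $Q_n$ to the generators changes neither the terms of degree less than
$n$ nor the term $\B_n$ of the derived algebra. So the hypotheses hold with
$n+1$ in place of $n$.
\end{proof}

\begin{theorem}[Minimal Decomposition Theorem]\label{main}
There are projective submodules $C_r$ of $\Lie(r)$, for $r\geq1$, such that
$\Lie(n)=\bigoplus_{n=p^jr}K_j\circ C_r$ for all $n$. Hence, for every group
$G$ and finite-dimensional $FG$-module $V$, the submodule $C_r(V)$ of $L^r(V)$
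is a direct summand of $T^r(V)$ and, for $m\geq0$ and $p\nmid k$,
$$L^{p^mk}(V)=K_m(C_k(V))\oplus K_{m-1}(C_{pk}(V))\oplus\cdots\oplus
K_0(C_{p^mk}(V)).$$
The $C_r$ are unique up to isomorphism. The $K_j$ are minimal: if
$\Lie(p^m)\cong\bigoplus_jK'_j\circ C'_{p^{m-j}}$, for any $FS_{p^j}$-modules
$K'_j$ and projective left ideals $C'_r$, then $K_m$ is isomorphic to a direct
summand of $K'_m$.
\end{theorem}

\begin{proof}
Let $\B$ be a good subalgebra that vanishes in degrees less than $r$. Choose a
generating system for $\B$. Let $C_r=\B_r$ be its term of degree $r$, put
$C=C_r(V)$, and let $U$ be the span of the generators of $\B(V)$ of higher
degree. By \eqref{lazard}, and Proposition \ref{max} applied to the space $C$,
\begin{equation}\label{step}
\B(V)=\bigoplus_jK_j(C)\oplus\B'(V),\qquad\text{where }\
\B'(V)=\M(C)\oplus L(U\wr C).
\end{equation}
Being the sum of a subalgebra and an ideal, $\B'$ is a subalgebra. It vanishes
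in degrees at most $r$.

We show that $\B'$ is good. Let $Q$ be a generating system for $\M$. The
abelianisation of $L(U\wr C)$ is $U\otimes T(C)$, on which $L(C)$ acts by right
multiplication. So the abelianisation of $\B'(V)$ is naturally isomorphic to
$$Q(C)\ \oplus\ \bigl(U\otimes T(C)/T(C)Q(C)\bigr).$$
The multilinear parts of $U$, $T(C)$ and $Q(C)$ are projective. By
\eqref{free}, so are those of $T(C)Q(C)\cong T(C)\otimes Q(C)$. A projective
submodule is a direct summand, so the same holds for $T(C)/T(C)Q(C)$. Hence
$\B'$ is good.

Begin with the whole free Lie algebra and apply \eqref{step} for $r=1,2,\dots$
in turn. We obtain $L(V)=\bigoplus_{r,j}K_j(C_r(V))$, and both decompositions
follow on comparing degrees.

Since $K_0\circ C_n=C_n$, uniqueness follows by induction from the
Krull--Schmidt theorem. For minimality, let $j<m$. By \eqref{comp},
$K'_j\circ C'_{p^{m-j}}$ is a summand of a module induced from an intransitive
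subgroup of $S_{p^m}$. The vertex $E_m$ of $K_m$ is transitive, so $K_m$ is a
summand of $K'_m\circ C'_1$. This module is either $K'_m$ or zero.
\end{proof}

\section{Non-zero multiplicities}

We now determine which modules occur in the Summand Theorem. Bryant and Johnson
\cite[Theorem 6.8]{BJ} proved that, if $n>6$ and $n$ is not of the form $p^m$
or $2p^m$, then $P^\lambda$ is a summand of $\Lie(n)$ exactly when
$\dim D^\lambda>1$. We use their result only for $p\nmid n$. Its conclusion
also holds for $n\in\{3,5\}$ with $p\nmid n$. Indeed, Klyachko's description of
the character then shows that $m_\lambda=0$ only when an $n$-cycle acts
trivially on $D^\lambda$.

\begin{theorem}\label{kly}
Let $n\geq7$, and let $\lambda$ be a $p$-regular partition of $n$. Then
$m_\lambda=0$ if and only if one of the following holds:

{\rm(i)} $\dim D^\lambda=1$;

{\rm(ii)} $n$ is a power of $p$ and $D^\lambda\cong D^{(n-1,1)}$;

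{\rm(iii)} $n$ is twice a power of $p$ and
$D^\lambda\cong D^{(n-1,1)}\otimes\sgn$.
\end{theorem}

\begin{proof}
We may assume that $p\mid n$. The factor $1-\gamma_3$ of $\omega_n$ annihilates
the modules of dimension $1$. Let $D$ be a simple right module with $\dim D>1$
and $D\Lie(n)=0$. In the first three steps we show that $D$ is $D^{(n-1,1)}$ or
$D^{(n-1,1)}\otimes\sgn$.

If $n$ is odd, put $a=2$. If $n$ is even, choose $a$ prime to $n$ with
$1<a<n/2$. Put $b=n-a$. Then $a$ and $b$ are prime to $n$, and so to $p$, and
$b$ is odd and at least $5$.

{\it Step} 1. Let $u=[x_1,\dots,x_a]$ and $w=[x_{a+1},\dots,x_n]$. We show that
$D(uw)=0$. Let $v\in D(uw)$ and $c=\gamma_n^{-1}$. Since $wu=(uw)c^a$ and
$[u,w]\in\Lie(n)$, we have $vc^a=v$. Therefore $vc=v$.

As $u$ is primitive, $(uw)(\gamma_1+\cdots+\gamma_a)=0$, where $\gamma_1=1$. In
$(uw)c^{-1}$ the letters of $u$ occupy places $2,\dots,a+1$. So, for the same
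reason, $(uw)c^{-1}(\gamma_2+\cdots+\gamma_{a+1})=0$. Subtracting the resulting
equations for $v$ gives $v\gamma_{a+1}=v$. The quotient of $\gamma_{a+1}$ and
its conjugate on $\{2,\dots,a+2\}$ is a $3$-cycle whose support contains two
consecutive points. The conjugates of this $3$-cycle by powers of $c$ generate
the alternating group $A_n$. Thus $v$ is fixed by $A_n$. Since $D$ is simple
and $\dim D>1$, we obtain $v=0$.

{\it Step} 2. We show that
\begin{equation}\label{cycles}
D(1-g)(1-h)=0\quad\text{for all disjoint $3$-cycles $g$ and $h$}.
\end{equation}
Let $\Gamma=A_a$ if $a$ is odd, and $\Gamma=S_2$ if $a=2$. By Step 1, every
composition factor $D_1\boxtimes D_2$ of $D$ for $S_a\times S_b$ has
$D_1\omega_a=0$ or $D_2\omega_b=0$. By the results for degrees prime to $p$,
either $\Gamma$ or $A_b$ acts trivially on it.

If $g\in\Gamma$ and $h\in A_b$ are $p'$-elements, then $\langle g,h\rangle$
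acts semisimply, and so $D(1-g)(1-h)=0$. Both $\Gamma$ and $A_b$ are generated
by $p'$-elements, and $1-gg'=(1-g)+g(1-g')$. Hence the equation holds for all
$g\in\Gamma$ and $h\in A_b$. Now \eqref{cycles} follows by conjugation, on
writing $g$ as a product of two transpositions if $a=2$.

{\it Step} 3. By \eqref{cycles}, the non-zero $FS_{n-3}$-module $D(1-(1\,2\,3))$
is fixed pointwise by $A_{n-3}$. After tensoring $D$ with $\sgn$ if necessary,
which preserves \eqref{cycles}, we may assume that $S_{n-3}$ fixes a non-zero
vector. So $D$ is spanned by vectors $d(i,j,k)$, indexed by triples of distinct
points and permuted naturally.

Since $n\geq7$, we can apply \eqref{cycles} with $g=(i\;i'\;s)$ and
$h=(j\;j'\;t)$, both fixing $k$. It shows that $d(i,j,k)-d(i',j,k)$ does not
depend on $j$, and similarly it does not depend on $k$. Let $e_1,\dots,e_n$ be
the basis of the natural permutation module. Then
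$e_i-e_{i'}\mapsto d(i,j,k)-d(i',j,k)$ defines a homomorphism from the Specht
module $S^{(n-1,1)}$ to $D$. The other two coordinates give two more such
homomorphisms. They are not all zero, because $\dim D>1$. Hence
$D\cong D^{(n-1,1)}$.

{\it Step} 4. It remains to test the two candidates. We must decide whether
$\omega'=\prod_{i=2}^n(1-\varepsilon^{i-1}\gamma_i)$ annihilates
$D^{(n-1,1)}$, for $\varepsilon=1$ and, when $p$ is odd, for $\varepsilon=-1$.
Identify $e_l$ with $t^{l-1}$, where $t$ is an indeterminate. The cycle
$\gamma_i$ multiplies $e_l$ by $t$ if $l<i$, takes $e_i$ to $e_1$, and fixes
$e_l$ if $l>i$. So
$$e_1\omega'=\phi:=\prod_{i=2}^n(1-\varepsilon^{i-1}t).$$
If $\varepsilon=1$, then $e_2\omega'=-\phi$ and $e_l\omega'=0$ for $l\geq3$. If
$\varepsilon=-1$, then $e_2\omega'=\phi$, $e_3\omega'=-2\phi$ and
$e_l\omega'=0$ for $l\geq4$. In both cases $\phi$ spans $S^{(n-1,1)}\omega'$.

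Now $D^{(n-1,1)}=S^{(n-1,1)}/\langle1+t+\cdots+t^{n-1}\rangle$, so $\omega'$
annihilates it if and only if $(1-t)\phi=1-t^n$. For $\varepsilon=1$ this says
that $(1-t)^n=1-t^n$, that is, $n$ is a power of $p$. For $\varepsilon=-1$,
putting $t=-1$ shows that $n$ must be even. The condition then becomes
$(1-t^2)^{n/2}=1-t^n$, that is, $n/2$ is a power of $p$.
\end{proof}

We can now answer the remaining question of \cite{BDEM}.

\begin{corollary}
For $m\geq1$, the non-projective part of $\Lie(p^m)$ is indecomposable if and
only if $m=1$ or $p^m\in\{4,8,9\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{summand}, it is indecomposable exactly when none of
$\Lie(p),\dots,\Lie(p^{m-1})$ has a non-zero projective summand. For
$p^i\in\{2,3,4\}$ there is no such summand, since $\dim\Lie(p^i)$ is less than
the order of a Sylow $p$-subgroup. For $p^i=5$ there is one, because the
character $(3,2)$ has defect zero and occurs in the character of $\Lie(5)$. For
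$p^i\geq7$ there is one by Theorem \ref{kly}.
\end{proof}

\section{Asymptotic behaviour}

Write $\Lie(n)=\Lie^{\max}(n)\oplus\Lie^{\rm pf}(n)$, where the first summand
is projective and the second has no non-zero projective summand. Then
$\Lie^{\max}(n)(V)$ is a direct summand of both $L^n(V)$ and $T^n(V)$. The
following theorem proves both conjectures of \cite{BLT}. It also shows that
$K_j(V)$ is an exponentially small part of $L^{p^j}(V)$. The proof uses the
principle that tensor powers of a faithful module are almost free, for which
see \cite{BSy}.

\begin{theorem}
Let $\dim V\geq2$. There is a constant $\theta<1$, depending only on $p$ and
$\dim V$, such that, as $n\to\infty$ through all positive integers,
$$\frac{\dim\Lie^{\max}(n)}{\dim\Lie(n)}=1-O(\theta^n),\qquad
\frac{\dim\Lie^{\max}(n)(V)}{\dim L^n(V)}=1-O(\theta^n).$$
\end{theorem}

\begin{proof}
Let $A_{(n)}$ denote the right $FS_n$-module $FS_n$ for the first statement,
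and $T^n(V)$ for the second. Write $A=A_{(n)}$. A bar will denote the direct
sum of the composition factors of a module for a symmetric group. For an
$FS_n$-module $M$, put
$$\delta(M)=\dim(A*M)-\dim(\bar A*M).$$
This function is additive and vanishes on projective modules. It is
non-negative, because the rank of a block triangular matrix is at least the sum
of the ranks of its diagonal blocks. By Lemma \ref{norm}(iii),
$\delta(\Lie(n))=\dim(A*\Lie^{\rm pf}(n))$. This is the quantity that we have
to bound.

Use the notation of Theorem \ref{induction}. The module
$\St(E)\boxtimes\Lie(k)$ is a summand of $F[H/E]$. Hence $\Lie(n)$ is a summand
of $\Ind_E^{S_n}\Sa(E)$, and $\dim\Sa(E)\leq n^m$. For an $FE$-module $B$, let
$\kappa(B)$ be the codimension of a maximal free summand. The rank of
$\sum_{e\in E}e$ on $B$ is $(\dim B-\kappa(B))/|E|$, and the tensor product of
a free module with any module is free. So Lemma \ref{norm}(ii) gives
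\begin{equation}\label{delta}
\delta(\Lie(n))\leq\dim(A*_E\Sa(E))-\dim(\bar A*_E\Sa(E))\leq n^m\kappa(\bar A).
\end{equation}

Let $a$ be the least power of $p$ with $a\geq5$, and put $N=\lfloor n/a\rfloor$.
Choose a subgroup $U\leq E$ of order $\min(a,|E|)$. Divide the $n$ points into
$N$ blocks of size $a$ and a remainder, each a union of $U$-orbits. Either the
blocks are the $U$-orbits or $U=E$, so $E/U$ permutes the blocks freely. The
Young subgroup $\Sigma=(S_a)^N\times S_{n-Na}$ contains $U$ and is normalised
by $E$.

Let $A'$ be the direct sum of the composition factors of $A$ for the group
$\Sigma E$. By the rank inequality above, $\kappa(\bar A)\leq\kappa(A')$. By
Clifford's theorem, $A'$ is semisimple for $\Sigma$. It is therefore a direct
sum of copies of $W^{\boxtimes N}\boxtimes\bar A_{(n-Na)}$, where
$W=\bar A_{(a)}$. The module $W$ contains the trivial module and
$D^{(a-1,1)}$. In particular it is faithful for $S_a$, and each of its
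homogeneous components has dimension at most $\pi\dim W$, for some constant
$\pi<1$.

The homogeneous components of $A'$ for $(S_a)^N$ are indexed by $N$-tuples of
simple $FS_a$-modules, and $E/U$ permutes them. A non-identity element of $E/U$
has $N/p$ cycles on the blocks. The tuples that it fixes thus account for a
proportion at most $\pi^{N/2}$ of $\dim A'$. The components with trivial
stabiliser in $E/U$ sum to an $FE$-module induced from $U$. As $E$ is abelian,
the non-free part of this sum has no larger dimension over $E$ than over $U$.

Over $U$, the module $A'$ is a direct sum of copies of
$W^{\otimes N}\otimes\bar A_{(n-Na)}$, and $W$ is faithful. After extending to
an infinite field, choose a vector of $W$ with a regular $U$-orbit. The vectors
in this orbit are pairwise non-proportional, so their $a$th tensor powers are
linearly independent. Hence $W^{\otimes a}$ has a non-zero free summand, and
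the proportion of its non-free part is at most $\rho=1-(\dim W)^{-a}$. For $A'$
the corresponding proportion is at most $\rho^{\lfloor N/a\rfloor}$. With
\eqref{delta}, we obtain
$$\delta(\Lie(n))\leq n^m\bigl(n\pi^{N/2}+\rho^{\lfloor N/a\rfloor}\bigr)\dim A .$$
Finally, $m\leq\log_2n$, and $\dim A=O(n\dim(A*\Lie(n)))$ by Witt's dimension
formula. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} {\sc G. Arone} and {\sc L. Brantner}, `The action of Young
subgroups on the partition complex', {\it Publ.\ Math.\ Inst.\ Hautes \'Etudes
Sci.} 133 (2021) 47--156.

\bibitem{ADL} {\sc G. Z. Arone, W. G. Dwyer} and {\sc K. Lesh}, `Bredon homology
of partition complexes', {\it Doc.\ Math.} 21 (2016) 1227--1268.

\bibitem{BSy} {\sc D. Benson} and {\sc P. Symonds}, `The non-projective part of
the tensor powers of a module', {\it J. London Math.\ Soc.} (2) 101 (2020)
828--856.

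\bibitem{BW} {\sc A. Bj\"orner} and {\sc J. W. Walker}, `A homotopy
complementation formula for partially ordered sets', {\it European J. Combin.}
4 (1983) 11--19.

\bibitem{Bo} {\sc S. Bouc}, `R\'esolutions de foncteurs de Mackey', {\it Proc.\
Sympos.\ Pure Math.} 63 (1998) 31--83.

\bibitem{Br} {\sc M. Brou\'e}, `On Scott modules and $p$-permutation modules:
an approach through the Brauer morphism', {\it Proc.\ Amer.\ Math.\ Soc.} 93
(1985) 401--408.

\bibitem{BDEM} {\sc R. M. Bryant, S. Danz, K. Erdmann} and {\sc J. M\"uller},
`Vertices of Lie modules', {\it J. Pure Appl.\ Algebra} 219 (2015) 4816--4839.

\bibitem{BE} {\sc R. M. Bryant} and {\sc K. Erdmann}, `Block components of the
Lie module for the symmetric group', {\it Algebra Number Theory} 6 (2012)
781--795.

\bibitem{BJ} {\sc R. M. Bryant} and {\sc M. Johnson}, `A modular version of
Klyachko's theorem on Lie representations of the general linear group',
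{\it Math.\ Proc.\ Cambridge Philos.\ Soc.} 153 (2012) 79--98.

\bibitem{BLT} {\sc R. M. Bryant, K. J. Lim} and {\sc K. M. Tan}, `Asymptotic
behaviour of Lie powers and Lie modules', {\it Quart.\ J. Math.} 63 (2012)
845--853.

\bibitem{BS} {\sc R. M. Bryant} and {\sc M. Schocker}, `The decomposition of Lie
powers', {\it Proc.\ London Math.\ Soc.} (3) 93 (2006) 175--196;
arXiv:math/0505325.

\bibitem{BSt} {\sc R. M. Bryant} and {\sc R. St\"ohr}, `Lie powers in prime
degree', {\it Quart.\ J. Math.} 56 (2005) 473--489.

\bibitem{DE} {\sc S. Donkin} and {\sc K. Erdmann}, `Tilting modules, symmetric
functions, and the module structure of the free Lie algebra', {\it J. Algebra}
203 (1998) 69--90.

\bibitem{EJ} {\sc K. Erdmann} and {\sc M. Johnson}, `Lie powers of the natural
module for $\GL(2,K)$', arXiv:1105.4576.

\bibitem{ES} {\sc K. Erdmann} and {\sc M. Schocker}, `Modular Lie powers and the
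Solomon descent algebra', {\it Math.\ Z.} 253 (2006) 295--313.

\bibitem{Fr} {\sc B. Fresse}, `Koszul duality of operads and homology of
partition posets', {\it Contemp.\ Math.} 346 (2004) 115--215.

\bibitem{Hu} {\sc J. E. Humphreys}, `The Steinberg representation', {\it Bull.\
Amer.\ Math.\ Soc.} 16 (1987) 247--263.

\bibitem{Kl} {\sc A. A. Klyachko}, `Lie elements in the tensor algebra',
{\it Siberian Math.\ J.} 15 (1974) 914--921.

\bibitem{LLW} {\sc J. Li, F. Lei} and {\sc J. Wu}, `Module structure on Lie
powers and natural coalgebra-split sub Hopf algebras of tensor algebras',
arXiv:1002.0434.

\bibitem{LT} {\sc K. J. Lim} and {\sc K. M. Tan}, `Periodic Lie modules',
arXiv:1501.06048.

\bibitem{Lu} {\sc G. Lusztig}, {\it The discrete series of $\GL_n$ over a finite
field}, Annals of Mathematics Studies 81 (Princeton University Press, 1974).

\bibitem{Mi} {\sc S. K. Miller}, `On endosplit $p$-permutation resolutions and
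Brou\'e's conjecture for $p$-solvable groups', arXiv:2408.04094.

\bibitem{Ri} {\sc J. Rickard}, `Splendid equivalences: derived categories and
permutation modules', {\it Proc.\ London Math.\ Soc.} (3) 72 (1996) 331--358.

\bibitem{SW} {\sc P. Selick} and {\sc J. Wu}, `On natural coalgebra
decompositions of tensor algebras and loop suspensions', {\it Mem.\ Amer.\
Math.\ Soc.} 148 (2000), no.\ 701.

\bibitem{Th} {\sc J. Th\'evenaz}, {\it $G$-algebras and modular representation
theory} (Clarendon Press, Oxford, 1995).

\end{thebibliography}

\end{document}
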